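\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\cp}{\mathsf{c}}
\newcommand{\Pn}{\mathsf{P}}
\newcommand{\Cn}{\mathsf{C}}
\newcommand{\Rn}{\mathsf{R}}
\newcommand{\Mn}{\mathsf{M}}
\newcommand{\Un}{\mathsf{U}}
\newcommand{\Kn}{\mathsf{K}}
\newcommand{\Zn}{\mathsf{Z}}
\newcommand{\On}{\mathcal{O}}
\newcommand{\hatwf}{\widehat{\mathsf{wF}}}
\newcommand{\kv}{\mathsf{KV}}
\newcommand{\krv}{\mathsf{KRV}}
\newcommand{\grt}{\mathsf{GRT}}
\newcommand{\lie}{\mathfrak{lie}}
\newcommand{\tder}{\mathfrak{tder}}
\newcommand{\sder}{\mathfrak{sder}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cyc}{\mathrm{cyc}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
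\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The full automorphism group of welded foams]{The full automorphism group of welded foams and the Kashiwara--Vergne groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{DHR} Dancso, Halacheva and Robertson identify the Kashiwara--Vergne groups with certain automorphisms of arrow diagrams and of completed welded foams. These automorphisms are assumed to be filtered, to fix the arrow, to take group-like values, to commute with orientation switches and to be $v$-small. We remove all of these assumptions and compute the resulting automorphism group. Continuity is automatic, the arrow can only be rescaled, and the value of the sphere is always the exponential of an odd Duflo function. We then recover $\kv$ and $\krv$ from a single topological condition: they are the unipotent parts of the groups induced on the meridians of a bubble. Finally, we show that the automorphisms preserving classical braids form, up to rescaling and an explicit abelian factor, the Grothendieck--Teichm\"uller group $\grt_1$.
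\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An \emph{expansion} of a class of knotted objects is an invariant with values in the associated graded space of the class, which induces the identity on that space. It is \emph{homomorphic} if it respects the operations on the knotted objects. After completion a homomorphic expansion is an isomorphism, so to classify expansions one has to find one of them and compute an automorphism group. The model case is that of parenthesised braids. There Bar-Natan \cite{BN} showed that the expansions are Drinfeld associators, and that the automorphism groups are the Grothendieck--Teichm\"uller groups of \cite{Dr2}.

\emph{Welded foams}, or $w$-foams, are knotted tubes in $\mathbb{R}^4$ with vertices and caps. They form a circuit algebra with additional operations, the most important of which are the \emph{unzips}. Bar-Natan and Dancso \cite{BND} proved that suitably normalised group-like expansions of $w$-foams correspond to solutions of the Kashiwara--Vergne (KV) equations. Dancso, Halacheva and Robertson \cite{DHR} then obtained isomorphisms
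\[
\Aut_v(\A)\cong\krv \qquad\text{and}\qquad \Aut_v(\hatwf)\cong\kv,
\]
where $\hatwf$ is the completed circuit algebra of $w$-foams, $\A$ is its associated graded circuit algebra of arrow diagrams, and $\krv$, $\kv$ are the symmetry groups of KV solutions \cite{AT,AET}. The comparison with the Grothendieck--Teichm\"uller groups was continued in \cite{DHoR}. A different topological interpretation, through curves on surfaces, is given in \cite{AKKN}.

The groups on the left are not full automorphism groups. An element of $\Aut_v(\A)$ is required to be filtered, to fix the arrow, to send the vertex and the cap to group-like elements, to commute with the orientation switches, and to satisfy a normalisation called $v$-smallness. The group $\Aut_v(\hatwf)$ is defined by its effect on a set of expansions. To our knowledge, the automorphisms outside these classes have not been classified. In this paper we classify them.

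For us an automorphism is a linear bijection on each skeleton which respects wiring diagrams, and nothing more. We write $\Aut_u(\A)$ for the group of those which commute with unzips. Let $\On_n$ be the completed symmetric algebra of wheels on $n$ strands. Let $\Cn$ be the algebra of arrow diagrams on two strands generated by special derivations, wheels and short arrows. It acts on $\On_2$ by differential operators and has an adjoint $*$. Put
\begin{equation}\label{eq:U}
\Un=\Big\{N\in\Cn^\times \;\Big|\; N\cdot 1=1,\ \ N^*\cdot 1=e^{\tr(f(x+y)-f(x)-f(y))}\ \text{ for some } f\in\xi^3\Q[[\xi^2]]\Big\}.
\end{equation}
This is the definition of $\krv$, with differential operators in the place of automorphisms of the free Lie algebra. Our first main result is the following (Theorems~\ref{thm:arrow}, \ref{thm:sphere} and \ref{thm:full}).

\begin{thm*}
Every automorphism of $\A$ is continuous and multiplies the arrow by a scalar. There is an isomorphism of groups
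\[
\Aut_u(\A)\cong(\On_1^\times\times\Un)\rtimes\Q^\times,
\]
in which $\On_1^\times$ consists of inner automorphisms. Every element of $\Aut_u(\A)$ multiplies the sphere by $e^{\tr f}$ for an odd power series $f$.
\end{thm*}

The same group describes the automorphisms of $\hatwf$. One consequence is that the value of the cap under a homomorphic expansion is always group-like (Corollary~\ref{cor:exp}). The value of the vertex need not be, and $\Un$ is much larger than $\krv$ (Example~\ref{ex:big}). So some condition is needed to single out the KV groups. We show that one topological condition can replace all of those in \cite{DHR}. Split a tube into two branches, merge them again, and let a further tube pass through the branches of this \emph{bubble} along a word in their two meridians. These foams span a copy $\Mn$ of the completed group algebra of a free group (Theorems~\ref{thm:krv} and \ref{thm:kv}).

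\begin{thm*}
The automorphisms of $\A$ which commute with unzips and preserve $\Mn$ induce on $\Mn$ exactly the group $\krv\rtimes\Q^\times$. The corresponding automorphisms of $\hatwf$ which fix the crossing induce exactly $\kv$. In both cases the kernel is an explicit abelian group.
\end{thm*}

The isomorphisms of \cite{DHR} follow by restriction (Remark~\ref{rmk:DHR}), and the map to $\kv$ is now defined without mentioning expansions.

\medskip

In \cite{DHR} the group $\grt_1$ is described as the subgroup of $\Aut_v(\A)$ whose values on the associator skeleton come from automorphisms of parenthesised chord diagrams. Here too the hypotheses can be removed (Theorem~\ref{thm:grt}).

\begin{thm*}
The elements of $\Aut_u(\A)$ which send the associator skeleton to a series of horizontal chord diagrams form the group $(\Zn\times\grt_1)\rtimes\Q^\times$, where $\Zn$ is an explicit abelian group.
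\end{thm*}

The Deligne--Drinfeld conjecture was recently proved by OpenAI \cite{OAI} (see also \cite{W,ES}, and \cite{Br} for the lower bound). Thus $\grt_1$ is free prounipotent on one generator in each odd degree $\geq 3$, and the last group is completely known.

\begin{remark}
The strongest statement one would like is the conjecture $\krv\cong\Q\times\grt_1$ of Alekseev and Torossian \cite{AT}, which has been verified up to degree $29$ in \cite{NW}. We do not prove it. Remark~\ref{rmk:AT} restates it as a comparison of the last two theorems.
\end{remark}

\section{Preliminaries}

\subsection{Skeleta, arrow diagrams and unzips}
We refer to \cite[\S2.1]{DHR} for circuit algebras. Our skeleta are wired together from four pieces. The \emph{merging vertex} $\Y$ has two numbered incoming \emph{branches} and an outgoing \emph{trunk}, and the \emph{splitting vertex} $\Y^*$ is its reverse. The \emph{cap} $\cp$ ends a strand, and the \emph{cup} $\cp^*$ begins one.

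For a skeleton $s$, let $\A(s)$ be the degree completed rational span of arrow diagrams on $s$, modulo the relations below. Write $\A_n$ for the case of $n$ parallel strands, and $a^{ij}\in\A_n$ for the arrow with tail on strand $i$ and head on strand $j$. Put $a=a^{12}\in\A_2$. Products are read from bottom to top. Thus $D\Y$ carries $D\in\A_2$ on its branches, $\Y\Y^*$ consists of two vertices joined along their trunks, $\Y^*\Y$ is a bubble, and $\cp^*\cp$ is a sphere. The relations are:
\begin{itemize}
\item[(TC)] $[a^{12},a^{13}]=0$.
\item[(4T)] $[a^{12}+a^{13},a^{23}]=0$.
\item[(RI)] The two short arrows on a strand, pointing up and down, are equal.
\item[(VI)] An arrow end on a trunk, next to the vertex, equals the sum of the same end on the two branches.
\item[(CP)] A diagram with an arrow head next to a cap or a cup is zero.
\end{itemize}
So $\A$ is the complete circuit algebra generated by $a,\Y,\Y^*,\cp,\cp^*$ with these relations \cite[\S3.1]{DHR}. Superscripts place a diagram on the given strands, and a double entry means that a strand is doubled. For example $a^{12,3}=a^{13}+a^{23}$, and $g\in\A_1$ gives $g^1,g^2,g^{12}\in\A_2$.

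There are three \emph{unzips}. They replace $\Y\Y^*$ by two strands, $\Y\cp$ by two caps, and $\cp^*\Y^*$ by two cups. Each doubles the arrow ends on the trunk and commutes with wiring diagrams. The \emph{adjoint} $*$ reverses the whole skeleton and multiplies a diagram by $(-1)^{\#\text{heads}}$.

\begin{definition}
An \emph{automorphism} of $\A$ is a family of linear bijections $G:\A(s)\to\A(s)$ which commutes with all wiring diagrams. The automorphisms which commute with the three unzips form the group $\Aut_u(\A)$. The same definitions apply to $\hatwf$.
\end{definition}

In \cite{DHR} vertices and caps occur in further orientations, which are the images of $\Y$ and $\cp$ under orientation switches. An automorphism in the sense of \cite{DHR} is therefore determined by its restriction to our skeleta, and this restriction commutes with unzips and with $*$.

\subsection{Completed $w$-foams}\label{sec:wf}
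Let $\sigma_{ij}\in\hatwf(\uparrow_n)$ be the positive crossing of strand $i$ over strand $j$, followed by a virtual crossing so that its skeleton is trivial. We use two results. First, there is a group-like homomorphic expansion $Z$, and it satisfies $Z(\sigma_{12})=e^a$ \cite[Theorems 3.30 and 4.9]{BND}. Second, every homomorphic expansion, group-like or not, extends to a filtered isomorphism $\hatwf\to\A$ of circuit algebras, which preserves skeleta and commutes with unzips and with $*$ \cite[\S4.3]{DHR}. We denote this extension by the same letter.

\section{Arrow diagrams and the Kashiwara--Vergne spaces}

\subsection{Trees and wheels}
All algebras are degree completed. Let $\lie_n$ be the free Lie algebra on $x_1,\dots,x_n$; for $n=2$ we write $x,y$. Let $\tder_n$ be the Lie algebra of derivations $u=(b_1,\dots,b_n)$, where $u(x_i)=[x_i,b_i]$. Let $\sder_2\subset\tder_2$ consist of those which kill $x+y$. Let $\cyc_n$ be the span of cyclic words of length at least $2$, and put $\On_n=\widehat S(\cyc_n)$.

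The \emph{divergence} $j(u)\in\cyc_n$ is the sum over $i$ of the trace of the part of $b_i$ whose words end in $x_i$. It integrates to a group cocycle $J$. The group $\krv$ consists of the $\alpha\in\exp\sder_2$ such that
\[
J(\alpha)=\tr\big(f(x+y)-f(x)-f(y)\big)
\]
for some $f\in\xi^2\Q[[\xi]]$, called the \emph{Duflo function} of $\alpha$. The group $\kv$ is defined in the same way with $\log(e^xe^y)$ in place of $x+y$. A KV solution is a tangential automorphism $F$ with $F(e^xe^y)=e^{x+y}$ and $J(F)$ of the form displayed above. For any such $F$ one has $\kv=F^{-1}\,\krv\,F$ \cite{AET}, \cite[\S5.2]{DHR}.

The following facts are from \cite[\S\S3.2, 3.3, 4.2]{BND}; see also \cite[\S3]{DHR}.

\begin{prop}\label{prop:facts}
\begin{enumerate}
\item $\A_n=\widehat U(\Pn_n)$, where $\Pn_n=(\tder_n\oplus\fa_n)\ltimes\cyc_n$. Here $\cyc_n$ is the abelian ideal of wheels, and $\fa_n$ is central and spanned by the short arrows $s_1,\dots,s_n$. The summand $\tder_n\oplus\fa_n=\lie_n^{\oplus n}$ is spanned by trees, drawn with the head above the tails. Adding, doubling and deleting strands are maps of Hopf algebras.
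\item The diagrams on $n$ caps form the left $\A_n$-module $\On_n$. Wheels act by multiplication, $\tder_n$ by derivations, and $\fa_n$ by zero.
\item The relation \textup{(VI)} identifies $\A_2$ with each of $\A(\Y)$, $\A(\Y^*)$ and $\A(\Y^*\Y)$. The same holds in the presence of further strands, and with larger binary trees in place of $\Y$ and $\Y^*$.
\item Every $D\in\A_2$ satisfies $[D^{1,2},a^{31}+a^{32}]=0$.
\item The adjoint is an anti-involution of $\A_n$ which fixes wheels and negates short arrows. For $u\in\tder_n$ one has $u+u^*=j(u)$ and $e^u(e^u)^*=e^{J(e^u)}$.
\end{enumerate}
\end{prop}

In particular $\A_1=\On_1[[s_1]]$, and $g^i$ is central in $\A_n$ for every $g\in\A_1$.

\subsection{Counting legs}
Symmetrisation identifies $\A_n$ with $\widehat S(\Pn_n)$ as a vector space, and
\[
\Pn_n=\big(E\otimes\lie(E)\big)\oplus\cyc(E),\qquad E=\Q^n.
\]
So $\A_n$ is the value at $\Q^n$ of a functor which is a product of direct summands of tensor powers of $E$. We call the tensor factors \emph{legs}; each leg is a head or a tail. Adding, doubling and deleting strands are induced by linear maps of $E$. They make $\A_\bullet$ a cosimplicial vector space, with differential
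\[
dg=g^2-g^{12}+g^1\quad(g\in\A_1),\qquad dD=D^{2,3}-D^{12,3}+D^{1,23}-D^{1,2}\quad(D\in\A_2),
\]
and so on. The next lemma is a standard argument, going back to Drinfeld \cite{Dr1}.

\begin{lemma}\label{lem:legs}
\begin{enumerate}
\item If $D\in\A_2$ satisfies $D^{1,23}=D^{1,2}+D^{1,3}$, then every term of $D$ has exactly one leg on strand $2$. The analogous statement holds for strand $1$.
\item $H^2(\A_\bullet)$ is spanned by the class of $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply the linear map $\Q^3\to\Q^2$ which identifies the labels $2$ and $3$. On the part of $D$ with $\ell$ legs on strand $2$, the equation becomes $2^\ell D=2D$.

For (2), the cosimplicial space $\Q^\bullet$ has cohomology $\Q$, in degree $1$. By the Eilenberg--Zilber theorem, its $\ell$th tensor power has cohomology $\Q$ in degree $\ell$, on which permutations of the factors act by the sign. So only diagrams with two legs contribute to $H^2$. Every tree or wheel has at least two legs, so these diagrams are the arrows $E\otimes E$ and the two-wheels $S^2E$. The former contribute the class of $a$, and the latter contribute nothing.
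\end{proof}

\subsection{The action on meridians}
The trees with tails on strands $1,2$ and head on strand $3$ form a copy of $\lie_2$ in $\Pn_3$, with generators $x=a^{13}$ and $y=a^{23}$. Let $\Mn=\Q\langle\langle x,y\rangle\rangle\subset\A_3$ be the algebra they generate. We regard $\A_2$ as lying on the first two strands of $\A_3$. For $\ell\in\lie_2$ and $u\in\tder_2$ we have $[u,\ell]=u(\ell)$, while $\fa_2$ and $\cyc_2$ commute with $\ell$.

By the Poincar\'e--Birkhoff--Witt (PBW) theorem, multiplication $\A_2\otimes\Mn\to\A_3$ is injective. The image of $\A_2\otimes\lie_2$ is the part of $\A_3$ whose only leg on strand $3$ is a single head. Put
\[
\Rn=\widehat U(\fa_2\oplus\cyc_2)=\On_2[[s_1,s_2]],\qquad \Cn=\widehat U\big((\sder_2\oplus\fa_2)\ltimes\cyc_2\big).
\]

\begin{lemma}\label{lem:symbol}
Let $D\in\A_2$.
\begin{enumerate}
\item For $\ell\in\lie_2$, the commutator $[D,\ell]$ lies in $\A_2\otimes[\lie_2,\lie_2]$.
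\item $[D,x+y]=0$ if and only if $D\in\Cn$.
\item If $[D,x]$ and $[D,y]$ lie in $\Mn$, then $D\in\Rn+\tder_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the Leibniz rule and $[\Pn_2,\lie_2]\subset[\lie_2,\lie_2]$.

For the other parts we may assume that $D$ is homogeneous. Let $L$ be $\{x+y\}$ or $\{x,y\}$, and let $\Pn_L$ be its centraliser in $\Pn_2$. Then $\widehat U(\Pn_L)$ is $\Cn$ or $\Rn$ respectively, and it commutes with $L$. Choose a homogeneous basis $(p_i)$ of $\Pn_2$ extending a basis of $\Pn_L$.

Suppose that $D$ has PBW order $m\geq1$, with symbol $\delta\in S^m\Pn_2$. Then $[D,\ell]\in\A_2\otimes\lie_2$ has order at most $m-1$ in the first factor, with symbol
\[
\sum_i\frac{\partial\delta}{\partial p_i}\otimes[p_i,\ell].
\]
The vectors $([p_i,\ell])_{\ell\in L}$ with $p_i\notin\Pn_L$ are linearly independent. So if this symbol vanishes for all $\ell\in L$, then $\delta\in S^m\Pn_L$, and we can lower the order of $D$ by subtracting an element of $\widehat U(\Pn_L)$. In (2) this applies for all $m\geq1$. In (3) the commutators lie in $1\otimes\lie_2$, so it applies for all $m\geq2$.
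\end{proof}

The element $t=a^{12}+a^{21}\in\sder_2$ is the inner derivation $\ell\mapsto[\ell,x+y]$. It commutes with $\sder_2$ and kills cyclic words, so it is central in $\Cn$. The wheels $\tr(x+y)^k$ are central in $\Cn$ as well, and the double of a short arrow is $s_1+s_2+t$. Hence $g^{12}$ is central in $\Cn$ for all $g\in\A_1$. For invertible $g$ we define the central element
\[
\partial g=g^1g^2(g^{12})^{-1}\in\Cn .
\]
For $\Gamma\in\On_1^\times$ this reads $\partial\Gamma=\Gamma(x)\Gamma(y)/\Gamma(x+y)$. The wheels $\tr x^k$, $\tr y^k$, $\tr(x+y)^k$ with $k\geq2$ are algebraically independent, so $\partial$ is injective on $\On_1^\times$. Note also that $\Cn^*=\Cn$, by Proposition~\ref{prop:facts}(5).

\subsection{Divergence}
The following lemma is closely related to the fact that elements of $\krv$ have odd Duflo functions \cite[\S4]{AT}.

\begin{lemma}\label{lem:div}
For $u\in\sder_2$, the image of $j(u)$ in the commutative ring $\Q[[x,y]]$ is odd and divisible by $xy$.
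\end{lemma}

\begin{proof}
Let $u=(b_1,b_2)$ be homogeneous of degree $n$. We may assume $n\geq2$, since $j(t)=0$. Every word of $b_1$ or $b_2$ contains both letters, which gives the divisibility.

As $u$ is special, $T=b_1x+b_2y=xb_1+yb_2$. So $T$ is invariant under cyclic rotation. Reversing words multiplies $b_i$, and hence $T$, by $(-1)^{n-1}$. The image of $j(u)$ is obtained by taking the words of $T$ whose last two letters agree, deleting one of these two letters, and letting the letters commute. By rotation we may use the first two letters instead. By reversal, this also multiplies the result by $(-1)^{n-1}$. So the result vanishes for even $n$.
\end{proof}

\section{Automorphisms of arrow diagrams}

\subsection{Rigidity of the arrow}
Let $G$ be any automorphism of $\A$. By Proposition~\ref{prop:facts} we can write
\[
G(a)=r,\qquad G(\Y)=N\Y,\qquad G(\Y^*)=\Y^*N',\qquad G(\cp)=\Gamma\cp,\qquad G(\cp^*)=\cp^*\Gamma',
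\]
with $r,N,N'\in\A_2$ and $\Gamma,\Gamma'\in\On_1$. The image of $\A(\Y)=\A_2\Y$ lies in $\A_2N\Y$. Since $G$ is onto, $N$ has a non-zero constant term and is invertible. The same holds for $N'$, $\Gamma$ and $\Gamma'$. Applying $G$ to the relation (VI) at $\Y$, for a tail and for a head, gives
\begin{align}
N^{1,2}\,r^{12,3}&=(r^{1,3}+r^{2,3})\,N^{1,2},\label{eq:tail}\\
N^{1,2}\,r^{3,12}&=(r^{3,1}+r^{3,2})\,N^{1,2}.\label{eq:head}
\end{align}

\begin{theorem}\label{thm:arrow}
Every automorphism $G$ of $\A$ preserves the degree filtration, and $G(a)=\lambda a$ for some $\lambda\in\Q^\times$.
\end{theorem}

\begin{proof}
The constant term $r_0$ of $r$ satisfies $r_0=2r_0$ by \eqref{eq:tail}, so it vanishes. There are finitely many ways to place $m$ arrows on a given skeleton. Hence any element of filtration degree at least $m$, possibly an infinite series, is a \emph{finite} sum of terms $\mathfrak D(a,\dots,a,D)$. Here $\mathfrak D$ is a wiring diagram, $a$ occurs $m$ times, and $D$ lives on the skeleton cut open at these arrows. The image $\mathfrak D(r,\dots,r,G(D))$ again has filtration degree at least $m$. So $G$ is filtered.

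Let $\lambda$ be the coefficient of $a$ in $r$, and put $\rho=r-\lambda a$. Suppose that $\rho\neq0$, and let $\rho_k$ be its term of lowest degree $k\geq1$. In \eqref{eq:tail} and \eqref{eq:head} we may scale $N$ to have constant term $1$.

By Proposition~\ref{prop:facts}(4), equation \eqref{eq:head} holds with $\rho$ in place of $r$. In degree $k$ it says $\rho_k^{3,12}=\rho_k^{3,1}+\rho_k^{3,2}$. By Lemma~\ref{lem:legs}(1), $\rho_k$ has exactly one leg on strand $2$. Thus
\[
\rho_k=g^1a+\tau,
\]
where $g\in\A_1$ has degree $k-1$, and the only leg of $\tau$ on strand $2$ is a tail. The degree $k$ part of \eqref{eq:tail} is
\[
\rho_k^{12,3}-\rho_k^{1,3}-\rho_k^{2,3}=-\lambda[N_{k-1},x+y],
\]
where $N_{k-1}$ is the degree $k-1$ part of $N$. Separating the terms according to whether the leg on strand $3$ is a head or a tail, we obtain
\[
(g^{12}-g^1)\,x+(g^{12}-g^2)\,y=-\lambda[N_{k-1},x+y],\qquad \tau^{12,3}=\tau^{1,3}+\tau^{2,3}.
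\]
By Lemma~\ref{lem:symbol}(1), the first equation forces $g^1=g^{12}=g^2$. So $g$ is a scalar, and then $g=0$ by the choice of $\lambda$. By Lemma~\ref{lem:legs}(1), the second equation shows that $\tau$ also has exactly one leg on strand $1$. Two cases remain.

Suppose $\rho_k=\mu a^{21}$. Applying $G$ to (TC) gives, in degree $2$,
\[
[\lambda a^{12}+\mu a^{21},\ \lambda a^{13}+\mu a^{31}]=0.
\]
The first component of this tangential derivation is $\mu^2[x_2,x_3]$, so $\mu=0$.

Suppose $\rho_k=\nu\tr(xy)$. Apply $G$ to the relation (CP) for $a$ with a cap on strand $2$, and then cap strand $1$ as well. This gives $r\cdot\Gamma(y)=0$ in $\On_2$. Since $a\cdot\Gamma(y)=0$, the term of lowest degree is a non-zero multiple of $\nu\tr(xy)$. So $\nu=0$.

Hence $r=\lambda a$, and $\lambda\neq0$ because $G$ is injective.
\end{proof}

\begin{prop}\label{prop:bare}
The automorphisms of $\A$ are in bijection with the tuples
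\[
(\lambda,N,N',\Gamma,\Gamma')\in\Q^\times\times\Cn^\times\times\Cn^\times\times\On_1^\times\times\On_1^\times .
\]
\end{prop}

\begin{proof}
By Theorem~\ref{thm:arrow} an automorphism is continuous, so it is determined by its values on the generators. A tuple of invertible values defines an endomorphism exactly when it respects the relations. The relations (TC), (4T) and (RI) are homogeneous in $a$. The relation (CP) holds because $\Gamma$ and $\Gamma'$ are central. Equation \eqref{eq:head} holds by Proposition~\ref{prop:facts}(4). Equation \eqref{eq:tail} says that $N\in\Cn$, by Lemma~\ref{lem:symbol}(2), and the same argument applies to $N'$. The resulting endomorphism acts on each graded piece of each $\A(s)$ by a non-zero scalar, so it is bijective.
\end{proof}

The tuples $(\lambda,1,1,1,1)$ are the \emph{rescalings}. If $G_1$ and $G_2$ have $\lambda=1$, then $G_2\circ G_1$ has vertex value $N_1N_2$ and cap value $\Gamma_1\Gamma_2$. Each $g\in\A_1^\times$ defines an \emph{inner} automorphism, which inserts $g$ at every incoming end and $g^{-1}$ at every outgoing end. It has $\lambda=1$ and $N=\partial g$, and it commutes with unzips.

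\subsection{Unzips and the value of the sphere}

\begin{prop}\label{prop:unzip}
An automorphism commutes with unzips if and only if $N'=N^{-1}$ and
\begin{equation}\label{eq:caps}
N\cdot1=\partial\Gamma,\qquad (N^*)^{-1}\cdot1=\partial\Gamma'\qquad\text{in }\On_2.
\end{equation}
It also commutes with $*$ if and only if, in addition, $N^*=N^{-1}$ and $\Gamma'=\Gamma$.
\end{prop}

\begin{proof}
By (VI), all arrow ends can be moved off the trunk that is to be unzipped. Both $G$ and the unzips commute with wiring diagrams, so it suffices to test the three skeleta $\Y\Y^*$, $\Y\cp$ and $\cp^*\Y^*$. The first gives $NN'=1$. The second gives $N\cdot\Gamma(x+y)=\Gamma(x)\Gamma(y)$. The third gives, after applying $*$, the equation $(N')^*\cdot\Gamma'(x+y)=\Gamma'(x)\Gamma'(y)$. Since $\Gamma(x+y)$ and $\Gamma'(x+y)$ are central in $\Cn$, we obtain \eqref{eq:caps}. The last claim is checked on the generators.
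\end{proof}

In particular an element of $\Aut_u(\A)$ is determined by $\lambda$ and $N$. It multiplies the sphere $\cp^*\cp$ by $\Gamma\Gamma'$. A priori this could be any power series in the wheels.

\begin{theorem}\label{thm:sphere}
If $G\in\Aut_u(\A)$, then $\Gamma\Gamma'=e^{\tr f}$ for some $f\in\xi^3\Q[[\xi^2]]$.
\end{theorem}

\begin{proof}
Let $W$ be the space of commutative series in $x,y$ of order at least $2$, modulo the odd series divisible by $xy$. Define a linear map $(\sder_2\oplus\fa_2)\ltimes\cyc_2\to W$ which kills $\sder_2\oplus\fa_2$ and lets the letters of a cyclic word commute. It vanishes on commutators, because a tangential derivation acts trivially on commuting variables. So it extends to an algebra homomorphism
\[
\chi:\Cn\longrightarrow\widehat S(W).
\]
This map has two properties. First, $\chi(D)=\chi(D\cdot1)$, because $D-D\cdot1$ lies in the left ideal generated by $\sder_2\oplus\fa_2$. Second, $\chi(D^*)=\chi(D)$. It suffices to check this on generators, and for $u\in\sder_2$ we have $\chi(u^*)=\chi(j(u))=0$ by Lemma~\ref{lem:div}.

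Now \eqref{eq:caps} gives $\chi(\partial\Gamma)=\chi(N)$ and $\chi(\partial\Gamma')=\chi(N)^{-1}$. Hence $\chi(\partial(\Gamma\Gamma'))=1$. In particular $\Gamma\Gamma'$ has constant term $1$. Write $\log(\Gamma\Gamma')=h(w_2,w_3,\dots)$, where $w_k$ is the wheel with $k$ spokes. Let $p_k,q_k,z_k\in W$ be the classes of $x^k$, $y^k$ and $(x+y)^k$. Then
\[
h(p_2,p_3,\dots)+h(q_2,q_3,\dots)=h(z_2,z_3,\dots).
\]
The $p_k$, the $q_k$ and the $z_k$ with $k$ even are independent variables, while $z_k=p_k+q_k$ for odd $k$. The left side does not involve the even $z_k$, so $h$ depends only on the odd wheels. The equation then says that $h$ is additive, so $h$ is linear.
\end{proof}

\begin{theorem}\label{thm:full}
The set $\Un$ of \eqref{eq:U} is a group, and
\[
\Aut_u(\A)\cong(\On_1^\times\times\Un)\rtimes\Q^\times .
\]
Here $\Q^\times$ consists of the rescalings, and an automorphism with $\lambda=1$ corresponds to $(\Gamma,\,\partial\Gamma\,N^{-1})$. Moreover $\Un\cap\exp\sder_2=\krv$.
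\end{theorem}

\begin{proof}
For $N\in\Un$ the element $c_N=N^*\cdot1$ is central in $\Cn$. So $(NM)^*\cdot1=c_Nc_M$ and $(N^*)^{-1}\cdot1=c_N^{-1}$, and $\Un$ is a group.

The rescalings split the homomorphism $G\mapsto\lambda$. Let $G$ have $\lambda=1$, and put $N_0=N(\partial\Gamma)^{-1}$. The factor $\partial\Gamma$ is central and fixed by $*$. So \eqref{eq:caps} is equivalent to
\[
N_0\cdot1=1,\qquad N_0^*\cdot1=\partial(\Gamma\Gamma')^{-1}.
\]
By Theorem~\ref{thm:sphere} these equations imply $N_0\in\Un$. Conversely, given $\Gamma\in\On_1^\times$ and $N_0\in\Un$ with function $f$, they have the unique solution $\Gamma'=e^{\tr f}\Gamma^{-1}$. The composition rule after Proposition~\ref{prop:bare} shows that $G\mapsto(\Gamma,N_0^{-1})$ is a homomorphism. The pair $(\Gamma,1)$ is the inner automorphism defined by $\Gamma$.

Finally let $N=e^u$ with $u\in\sder_2$. Then $N\cdot1=1$ and $(N^*)^{-1}=e^{-J(e^u)}e^u$, so $(N^*)^{-1}\cdot1=e^{-J(e^u)}$. Hence $N\in\Un$ implies $N\in\krv$. If $N\in\krv$ has Duflo function $f$, then \eqref{eq:caps} holds with $\Gamma=1$ and $\Gamma'=e^{\tr f}$, so $N\in\Un$ by the previous paragraph.
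\end{proof}

\begin{example}\label{ex:big}
Let $\eta\in\Cn$ have no constant term, and suppose $\eta^*=-\eta$ and $\eta\cdot1=0$. Then $N=e^\eta$ and $\Gamma=\Gamma'=1$ define an automorphism which commutes with unzips and with $*$.

One may take $\eta=tD$ for any $D\in\On_2$. The Hilbert series of $\On_2$ is $(1-q)^2\prod_{k\geq1}(1-2q^k)^{-1}$, so these $\eta$ span a space whose dimension in degree $n$ has order $2^n$. By comparison, the whole of $\Pn_2$ has dimension $O(2^n/n)$ in degree $n$. So the value of the vertex is far from being automatically group-like.

One may also take $\eta=u^*v-v^*u$ for any $u,v\in\sder_2$. Modulo wheels this equals $-[u,v]$. So without a further condition, any commutator of special derivations occurs as the tree part of $\log N$.
\end{example}

\section{Topological characterisation of $\krv$ and $\kv$}

\subsection{The group $\krv$}
Consider the skeleton consisting of a bubble $\Y^*\Y$ and one further strand. For $\beta\in\A_3$, let $B(\beta)=\Y^*\beta\,\Y$ be the diagram with $\beta$ placed on the two branches and the further strand. The map $B$ is a linear isomorphism, by Proposition~\ref{prop:facts}(3). For $G\in\Aut_u(\A)$ we have
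\begin{equation}\label{eq:bubble}
G(B(\beta))=B\big(N^{-1}\beta_\lambda N\big),
\end{equation}
where $\beta_\lambda$ is $\beta$ with its degree $k$ part multiplied by $\lambda^k$.

\begin{definition}
Let $\Aut_m(\A)\subset\Aut_u(\A)$ be the stabiliser of $B(\Mn)$. For $G\in\Aut_m(\A)$, define the automorphism $\overline G$ of $\Mn$ by $G\circ B=B\circ\overline G$. Let $\Kn$ be the abelian group of automorphisms with $\lambda=1$ and
\[
N\in\Rn^\times,\qquad N|_{s_1=s_2=0}=\partial\Gamma,\qquad \Gamma'=\Gamma^{-1},
\]
where $\Gamma\in\On_1^\times$ is arbitrary.
\end{definition}

Since $*$ acts on $\Rn$ by $s_i\mapsto-s_i$, the elements of $\Kn$ satisfy \eqref{eq:caps}.

\begin{theorem}\label{thm:krv}
The map $G\mapsto\overline G$ gives a split exact sequence of groups
\[
1\longrightarrow\Kn\longrightarrow\Aut_m(\A)\longrightarrow\krv\rtimes\Q^\times\longrightarrow1,
\]
where $\Q^\times$ acts on $\Mn$ by rescaling $x$ and $y$.
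\end{theorem}

\begin{proof}
The rescalings lie in $\Aut_m(\A)$, so we may assume $\lambda=1$. By \eqref{eq:bubble}, $G$ lies in $\Aut_m(\A)$ exactly when $N$ normalises $\Mn$. Every element of the closed subgroup $H=\Rn^\times\cdot\exp\sder_2$ of $\Cn^\times$ does so.

Conversely, suppose that $N\in\Cn^\times$ normalises $\Mn$. Suppose that, after multiplying by an element of $H$, we have $N=1+N_k+\cdots$ with $N_k$ of degree $k\geq1$. Then $[N_k,x]$ and $[N_k,y]$ lie in $\Mn$. By Lemma~\ref{lem:symbol}(3), $N_k\in\Rn+\tder_2$. Since $N_k$ commutes with $x+y$, in fact $N_k\in\Rn+\sder_2$. So $N_k$ can be removed by an element of $H$ that is congruent to $1$ below degree $k$. By induction,
\[
N=h\,e^u\qquad\text{with } h\in\Rn^\times,\ u\in\sder_2 .
\]
As $h$ commutes with $\Mn$, we have $\overline G=e^{-u}$.

Put $h_0=h|_{s_1=s_2=0}$. By Proposition~\ref{prop:facts}(5), $(N^*)^{-1}=(h^*)^{-1}e^{-J(e^u)}e^u$. So \eqref{eq:caps} becomes
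\[
h_0=\partial\Gamma,\qquad h_0^{-1}e^{-J(e^u)}=\partial\Gamma'.
\]
Therefore $e^{J(e^u)}=\partial(\Gamma\Gamma')^{-1}$. By Theorem~\ref{thm:sphere}, $\Gamma\Gamma'=e^{\tr f}$, and so
\[
J(e^u)=\tr\big(f(x+y)-f(x)-f(y)\big).
\]
Thus $\overline G\in\krv$. It is trivial exactly when $u=0$, that is, when $G\in\Kn$.

For $\alpha\in\krv$, Theorem~\ref{thm:full} provides an automorphism with $N=\alpha^{-1}$ and $\Gamma=1$. It induces $\alpha$ on $\Mn$. Together with the rescalings, this gives the splitting.
\end{proof}

\begin{remark}\label{rmk:DHR}
The group $\Aut_v(\A)$ of \cite{DHR} consists of the automorphisms commuting with unzips and $*$ for which $\lambda=1$, $\Gamma$ is group-like, and $N=e^we^u$ with $w\in\cyc_2$ and $u\in\tder_2$. Here $u$ is special because $N\in\Cn$, so these automorphisms lie in $\Aut_m(\A)$. The equation $NN^*=1$ says $2w=-J(e^u)$, so $u$ determines $N$. Every $e^u\in\krv$ occurs: if $f$ is its Duflo function, take $\Gamma=\Gamma'=e^{\tr f/2}$ and $N=\partial\Gamma\,e^u$. So $G\mapsto\overline G$ restricts to the isomorphism $\Aut_v(\A)\cong\krv$ of \cite[\S5.1]{DHR}.
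\end{remark}

\subsection{The group $\kv$}
The crossings $\sigma_{13}$ and $\sigma_{23}$ describe the third tube passing through the first and the second. They generate the free group of meridians. Fix a group-like homomorphic expansion $Z$ as in Section~\ref{sec:wf}, which we take to be $v$-small. It maps the closed span of this group in $\hatwf(\uparrow_3)$ isomorphically onto $\Mn$, with $\sigma_{13}\mapsto e^x$ and $\sigma_{23}\mapsto e^y$. This identification does not depend on $Z$, and we denote the span by $\Mn$ as well. As before, put $B(\beta)=\Y^*\beta\,\Y$. That $\kv$ acts on the completed free group is the point of view of \cite{AET}.

\begin{theorem}\label{thm:kv}
\begin{enumerate}
\item Every automorphism of $\hatwf$ is continuous and sends $\sigma_{12}$ to $\sigma_{12}^\lambda$ for some $\lambda\in\Q^\times$. Moreover $\Aut_u(\hatwf)\cong(\On_1^\times\times\Un)\rtimes\Q^\times$.
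\item Let $\Aut_m^1(\hatwf)$ be the group of automorphisms which commute with unzips, fix $\sigma_{12}$ and preserve $B(\Mn)$. Restriction to $B(\Mn)$ gives a split exact sequence
\[
1\longrightarrow\Kn\longrightarrow\Aut_m^1(\hatwf)\longrightarrow\kv\longrightarrow1 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The map $g\mapsto G=ZgZ^{-1}$ identifies the automorphisms of $\hatwf$ with those of $\A$, and it respects commutation with unzips. Since $Z(\sigma_{12})=e^a$, part (1) follows from Theorems~\ref{thm:arrow} and~\ref{thm:full}.

Write $Z(\Y)=V\Y$. Compatibility with unzip gives $Z(\Y^*)=\Y^*V^{-1}$. So for $\beta\in\Mn$,
\[
Z(B(\beta))=B(F(\beta)),\qquad F(\beta)=V^{-1}\beta V .
\]
With the two branches numbered appropriately, $F$ is the KV solution attached to $Z$ in \cite[Theorem 4.9]{BND} and \cite[\S5.1]{DHR}. In particular $F$ is an automorphism of $\Mn$. Hence $g\in\Aut_m^1(\hatwf)$ exactly when $G\in\Aut_m(\A)$ and $\lambda=1$, and in that case $g$ induces $F^{-1}\overline GF$ on $\Mn$. Since $F^{-1}\krv\,F=\kv$, part (2) follows from Theorem~\ref{thm:krv}.
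\end{proof}

\begin{cor}\label{cor:exp}
Let $Z'$ be any homomorphic expansion of $w$-foams, not assumed to be group-like. Then $Z'(\sigma_{12})=e^a$, and $Z'(\cp)=e^{\tr f/2}Z(\cp)$ for some $f\in\xi^3\Q[[\xi^2]]$. In particular $Z'(\cp)$ is group-like, and the even part of its logarithm is the same for all expansions.
\end{cor}

\begin{proof}
The automorphism $Z'Z^{-1}$ commutes with unzips and with $*$, and it induces the identity on the associated graded space. So $\lambda=1$, $\Gamma'=\Gamma$, and $\Gamma$ has constant term $1$. Theorem~\ref{thm:sphere} gives $\Gamma=e^{\tr f/2}$.
\end{proof}

\section{Classical braids and the group $\grt_1$}

\subsection{The associator skeleton}
The elements $t^{ij}=a^{ij}+a^{ji}$ generate a copy of the Lie algebra $\ft_n$ of infinitesimal braids in $\tder_n$ \cite[Proposition 3.11]{AT}. So $\widehat U(\ft_n)\subset\A_n$ is the algebra of horizontal chord diagrams, the graded version of classical pure braids.

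The \emph{associator skeleton} $\mathsf T$ splits a strand into three according to the bracketing $(12)3$, and merges them according to $1(23)$. By Proposition~\ref{prop:facts}(3), $\A(\mathsf T)\cong\A_3$. Under this identification $G\in\Aut_u(\A)$ acts by
\[
\beta\longmapsto P^{-1}\beta_\lambda Q,\qquad P=N^{1,2}N^{12,3},\quad Q=N^{2,3}N^{1,23}.
\]
In particular $G(\mathsf T)=\Phi_N$, where $\Phi_N=P^{-1}Q$.

\begin{definition}
Let $\Aut_c(\A)$ be the set of $G\in\Aut_u(\A)$ with $\Phi_N\in\widehat U(\ft_3)$.
\end{definition}

\begin{lemma}\label{lem:stab}
$\Aut_c(\A)$ is the stabiliser of $\widehat U(\ft_3)\subset\A(\mathsf T)$. In particular it is a group.
\end{lemma}

\begin{proof}
If $M\in\Cn$ and $D\in\A_2$, then $M^{1,2}$ commutes with $D^{12,3}$. For invertible $M$ this follows by applying the automorphism $(1,M,1,1,1)$ of Proposition~\ref{prop:bare} to the identity $\Y D=D^{12,3}\Y$, and the invertible elements span $\Cn$. Likewise $M^{2,3}$ commutes with $D^{1,23}$.

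Since $t$ is central in $\Cn$, it follows that $P$ commutes with $t^{12}$ and with $t^{13}+t^{23}$, and that $Q$ commutes with $t^{23}$. So $P^{-1}t^{23}P=\Phi_Nt^{23}\Phi_N^{-1}$. If $\Phi_N\in\widehat U(\ft_3)$, then conjugation by $P$ preserves $\widehat U(\ft_3)$, and so does the map $\beta\mapsto(P^{-1}\beta_\lambda P)\Phi_N$. The converse follows by taking $\beta=1$.
\end{proof}

We need two known results.
\begin{enumerate}
\item[(a)] There is an injective homomorphism $\varrho:\grt_1\to\krv$ such that $N=\varrho(\Psi)^{-1}$ has $\Phi_N=\Psi(t^{12},t^{23})$ \cite[Theorem 4.6 and Proposition 9.12]{AT}, \cite[\S6.2]{DHR}. At the level of Lie algebras, $d\varrho(\psi)=-\psi(t^{12},t^{23})$ for $\psi\in\mathfrak{grt}_1$, and $\varrho(\mathfrak{grt}_1)$ lies in degrees $\geq3$.
\item[(b)] A homogeneous Lie polynomial $\psi$ of degree at least $3$ lies in $\mathfrak{grt}_1$ as soon as it satisfies the pentagon equation $d\,\psi(t^{12},t^{23})=0$ in $\ft_4$ \cite[Theorem 3]{Fu}.
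\end{enumerate}

\subsection{The stabiliser of classical braids}
Let $\Zn$ be the group of automorphisms with $\lambda=1$ and
\[
N=p(t)\,\partial g,\qquad p\in1+t\,\Q[[t]],\quad g\in\A_1^\times .
\]
It is generated by the inner automorphisms and by the twists $p(t)$, which lie in $\Un$. These values of $N$ are central in $\Cn$. We have $\Phi_{\partial g}=1$ and $\Phi_{p(t)}\in\widehat U(\ft_3)$, so $\Zn\subset\Aut_c(\A)$. By (a) and Theorem~\ref{thm:full}, the automorphisms with $\lambda=1$ and $N\in\varrho(\grt_1)$ form a copy of $\grt_1$ in $\Aut_c(\A)$.

\begin{theorem}\label{thm:grt}
$\Aut_c(\A)=(\Zn\times\grt_1)\rtimes\Q^\times$.
\end{theorem}

\begin{proof}
The vertex values of $\Zn$ lie in $\Rn[[t]]$. By the PBW theorem this algebra contains no non-trivial element of $\varrho(\grt_1)$, so the product is direct.

Let $G\in\Aut_c(\A)$. After composing with a rescaling and an inner automorphism, we may assume that $\lambda=1$ and $N=1+\eta+\cdots$, with $\eta\in\Cn$ homogeneous of degree $n\geq1$. Then $\Phi_N=1+d\eta+\cdots$, so $d\eta\in U(\ft_3)$. We claim that
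\begin{equation}\label{eq:claim}
\eta=\varrho(\psi)+c\,t^n+dg\qquad\text{for some }\psi\in\mathfrak{grt}_1,\ c\in\Q,\ g\in\A_1,
\end{equation}
with all terms of degree $n$. Given this, $\eta$ is the leading term of $e^{\varrho(\psi)}(1+ct^n)\,\partial(1+g)$. By Lemma~\ref{lem:stab} we can divide by this element and continue in the next degree, which proves the theorem.

Write $\eta=\sum_{k\geq1}\eta_k$ with $\eta_k\in S^k\Pn_2$. Symmetrisation commutes with maps of Lie algebras. So $d\eta_k$ lies in $S^k\ft_3$, and it is a cocycle of the cosimplicial space $S^k\ft_\bullet$.

Let $k\geq2$. Since $\ft_0=\ft_1=0$, the Eilenberg--Zilber theorem shows that $\ft_\bullet^{\otimes k}$ has no cohomology below degree $2k$. The same holds for its direct summand $S^k\ft_\bullet$. So $d\eta_k$ is the coboundary of an element of $S^k\ft_2=\Q t^k$, which vanishes for degree reasons unless $k=n$.

Let $k=1$, so that $d\eta_1\in\ft_3$ is a cocycle of degree $n$.
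\begin{itemize}
\item If $n=1$, then $d\eta_1=0$. Indeed, $d$ sends $t^{12},t^{13},t^{23}\in\ft_3$ to the independent elements $t^{12},-t^{14},t^{34}\in\ft_4$.
\item If $n=2$, then $d\eta_1$ is a multiple of $[t^{12},t^{23}]$, which is totally antisymmetric in the three strands. Antisymmetrisation kills every coboundary, so $d\eta_1=0$.
\item If $n\geq3$, then $d\eta_1$ is a Lie polynomial in $t^{12}$ and $t^{23}$, because $\ft_3$ is the direct sum of its centre and the free Lie algebra on these two elements. By (b) and (a), $d\eta_1=d\varrho(\psi)$ for some $\psi\in\mathfrak{grt}_1$.
\end{itemize}

So $\eta-\varrho(\psi)-ct^n$ is a cocycle of $\A_\bullet$ for suitable $\psi$ and $c$. By Lemma~\ref{lem:legs}(2) it equals $dg+\mu a$ for some $g\in\A_1$ and $\mu\in\Q$. The elements $\eta$, $\varrho(\psi)$, $t$ and $dg$ lie in $\Cn$, whereas $a$ does not. Hence $\mu=0$, which proves \eqref{eq:claim}.
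\end{proof}

\begin{remark}\label{rmk:AT}
Theorems~\ref{thm:krv} and~\ref{thm:grt}, with the equality $\Rn[[t]]\cap\exp\sder_2=\exp(\Q t)$, show that the conjecture $\krv=\exp(\Q t)\times\varrho(\grt_1)$ is equivalent to the inclusion
\[
\Aut_m(\A)\subset\Kn\cdot\Aut_c(\A).
\]
In other words, an automorphism which preserves the meridians of a bubble should preserve classical braids, after a correction by wheels and short arrows. This remains open.
\end{remark}

\end{document}
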